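\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{coro}[thm]{Corollary}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}
\newcommand{\mo}{\mathcal{O}}
\newcommand{\mc}{\mathcal{C}}
\newcommand{\mk}{\mathcal{K}}
\newcommand{\mw}{\mathcal{W}}
\newcommand{\mt}{\mathcal{T}}
\newcommand{\E}{\mathscr{E}}
\newcommand{\p}{\mathbb{P}}
\newcommand{\bq}{\mathbb{Q}}
\newcommand{\bz}{\mathbb{Z}}
\newcommand{\hc}{\widehat{c}}
\newcommand{\Gr}{\operatorname{Gr}}
\newcommand{\ch}{\operatorname{ch}}
\newcommand{\td}{\operatorname{td}}
\newcommand{\Ext}{\operatorname{Ext}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Pic}{\operatorname{Pic}}
\newcommand{\id}{\mathrm{id}}

\begin{document}
\title[The graded ring of the perverse filtration]{On the graded ring of the perverse filtration of the moduli spaces of 1-dimensional sheaves.}
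\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $M(d,\chi)$ be the moduli space of stable 1-dimensional sheaves of degree $d$ on $\p^2$, with $\chi$ coprime to $d$. The ``P=C'' theorem bounds the perversity of a polynomial in the tautological classes by its Chern degree. Beyond cohomological degree $2d-4$ it does not say when this bound is attained. We give a criterion valid in all degrees: the graded ring of the perverse filtration is a ring of explicit differential forms on the family of Jacobians of \emph{smooth} curves, modulo the kernel of the integration pairing. In particular this ring does not depend on $\chi$. The same holds on every del Pezzo surface. On $\p^2$ we deduce that $c_k(j)$ has perversity exactly $k$ for every even $k$ with $2\leq k\leq (d-1)(d-2)$. The upper bound is optimal.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction.}

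\subsection{Decomposition theorem and perverse filtration.}
All varieties are complex, and cohomology has rational coefficients.

Let $\pi:M\to B$ be a flat morphism of smooth projective varieties, with $\dim B=b$ and fibers of dimension $g$. By the decomposition theorem \cite{BBD}, $R\pi_*\bq$ is the direct sum of its shifted perverse cohomology sheaves, which sit in degrees $b,\dots,b+2g$. The \emph{perverse filtration} $P_0\subset\dots\subset P_{2g}=H^*(M)$ is given by
\[P_k=\operatorname{Im}\left\{H^*(B,{}^p\tau_{\leq b+k}R\pi_*\bq)\to H^*(M)\right\}.\]
A class has \emph{perversity} $k$ if it lies in $P_k\setminus P_{k-1}$. By Verdier duality $P_k^{\perp}=P_{2g-k-1}$, so the Poincar\'e pairing induces a perfect pairing
\begin{equation}\label{dual}\Gr^P_kH^*(M)\times\Gr^P_{2g-k}H^*(M)\to\bq.\end{equation}

\subsection{Motivation and the main result.}
Let $S$ be a del Pezzo surface with a polarization $H$, let $\beta$ be an ample class, and let $\chi$ be coprime to $H\cdot\beta$. Let $M=M(\beta,\chi)$ be the moduli space of stable 1-dimensional sheaves with these invariants, and $\pi:M\to B=|\beta|$ the Hilbert--Chow morphism. The ring $H^*(M)$ is generated by tautological classes $c_k(\gamma)$, with $k\geq0$ and $\gamma\in H^*(S)$. Giving $c_k(\gamma)$ \emph{Chern degree} $k$ defines the Chern filtration $C_\bullet$. For $S=\p^2$ and $\beta=dH$ one writes $M(d,\chi)$ and $c_k(j)=c_k(H^j)$.

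Kononov--Pi--Shen \cite{KPS} conjectured that $P_\bullet=C_\bullet$ on $H^{\leq 2d-4}(M(d,\chi))$. Yuan \cite{Y2} proved this on $H^{\leq4}$, by showing that $c_1(2),c_2(1),c_3(0)$ have perversity $1,2,3$. Maulik--Shen--Yin \cite{MSY} and Pi--Shen--Si--Zhang \cite{PSSZ} then settled the conjecture. Its extension to all degrees, proposed by Kononov--Lim--Moreira--Pi \cite{KLMP}, was recently proved for all del Pezzo surfaces by Zhao \cite{Z}.

In degrees $\leq2d-4$ the generators have no relations, so P=C computes the perversity of every polynomial in them. In higher degrees it only gives an upper bound, since a relation may lower the Chern degree. The missing information is the ideal of relations of the ring $\Gr^PH^*(M)$. The graded dimensions of this ring are independent of $\chi$ \cite{MS,Y1}, but the ring $H^*(M(d,\chi))$ does depend on $\chi$ \cite{LMP}.

We describe $\Gr^PH^*(M)$ using only smooth curves. Let $J^0\to B^0$ be the family of Jacobians of the smooth members of $|\beta|$. Replacing the first Chern class of the universal line bundle by a canonical 2-form turns $c_k(\gamma)$ into a closed form $\hc_k(\gamma)$ on $J^0$; see \S\ref{forms}. This form has \emph{weight} $k$, meaning that multiplication by $n$ on $J^0$ multiplies it by $n^k$. Let $\mw$ be the $\bq$-algebra of forms generated by the $\hc_k(\gamma)$, bigraded by weight and degree. Its top degree forms turn out to be integrable. Put
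\[\mw^{\perp}=\Big\{w\in\mw\ \Big|\ \int_{J^0}w\wedge w'=0\text{ for all }w'\in\mw\Big\}.\]

We assume throughout that $g=p_a(\beta)\geq1$ and $-K_S\cdot\beta\geq2$. This only excludes the cases where $M=B$, and the anticanonical pencil on a surface of degree one. For $\p^2$ it means $d\geq3$.

\begin{thm}[Corollary \ref{ring}]\label{intro1}
Sending the class of $c_k(\gamma)$ in $\Gr^P_k$ to $\hc_k(\gamma)$ defines an isomorphism of bigraded rings
\[\Gr^PH^*(M(\beta,\chi))\cong\mw/\mw^{\perp}.\]
Thus a polynomial in the tautological classes, homogeneous of Chern degree $k$, has perversity exactly $k$ if and only if the same polynomial in the forms $\hc_i(\gamma)$ does not lie in $\mw^\perp$.
\end{thm}

Neither $\chi$ nor $H$ enters the definition of $\mw$.

\begin{coro}\label{intro2}
The ring $\Gr^PH^*(M(\beta,\chi))$, together with its tautological generators, is independent of $\chi$ and of the polarization.
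\end{coro}

The forms also carry positivity that is not visible on $M$. This lets us compute exact perversities far outside the range $k+j\leq d-1$ covered by \cite{Y2,PSSZ}.

\begin{thm}[Theorem \ref{exact}]\label{intro3}
Let $d\geq3$, let $\chi$ be coprime to $d$, let $j\in\{0,1,2\}$, and let $k\geq2$ be even. Then $c_k(j)\in H^*(M(d,\chi))$ has perversity exactly $k$ if and only if $k\leq(d-1)(d-2)$.
\end{thm}

These results follow by combining Zhao's theorem with our Theorem \ref{main}, whose proof does not use P=C. Theorem \ref{main} says that every tautological integral over $M$ of Chern degree $2g$ equals the corresponding integral of forms over $J^0$. Our strategy is to identify both numbers with the leading term of a count of linear equivalences $\sum z_ix_i\sim m\beta|_C$ on curves $C\in|\beta|$.

Several ideas come from earlier work. The support estimate in \S3 adapts an argument of Arinkin \cite{Ar} to non-integral curves, using a Severi inequality as in \cite{MS}. For compactified Jacobians of stable curves, Bae--Molcho--Pixton \cite{BMP} related push-forwards of this kind to the double ramification cycle, and Bae--Maulik--Shen--Yin \cite{BMSY} proved the analog of Corollary \ref{intro2}. The mass estimate in Appendix \ref{appB} is of the kind used for canonical heights in \cite{GV,YZ}.

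\begin{rem}
For odd $k$, Theorem \ref{intro1} still gives a criterion for $c_k(j)$ to have perversity $k$, and the answer is independent of $\chi$. The integrals involved have no evident sign, and we do not prove the analog of Theorem \ref{intro3} in this case.
\end{rem}

\subsection{The plan of the paper.}
In \S2 we recall the facts we need on $M$, define the forms, state Theorem \ref{main} and deduce Theorem \ref{intro1}. In \S3 we transfer integrals on $M$ to intersection numbers on the relative Jacobian. In \S4 we compute their asymptotics and prove Theorems \ref{main} and \ref{intro3}. Two technical lemmas are proved in the appendices.

\subsection{Notations \& Conventions.}
\begin{itemize}
\item We put $e=\beta^2$ and $b=\dim B=g-1-K_S\cdot\beta$. The hyperplane class of $B$ is $\xi$, and $\mc\subset S\times B$ is the universal curve.
\item A superscript $0$ means restriction to the locus $B^0$ of smooth curves. A subscript $C$ means the fiber over $C\in B$.
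\item Pullbacks along projections are often omitted. The integral of a class or form means the integral of its top degree part.
\item We write $dd^c=\frac{\sqrt{-1}}{2\pi}\partial\bar\partial$.
\end{itemize}

\section{The cohomology ring of $M$ and the canonical forms.}

\subsection{The Hilbert--Chow morphism and the relative Jacobian.}
The following facts are known; see \cite{MS,Y1} and \cite[\S1.1, \S2.1]{Z}.

\begin{prop}\label{facts}
(1) $M$ is smooth, irreducible and projective of dimension $b+g$. It has a universal sheaf $\E$, which is a module on $\mc\times_BM$ and has a locally free resolution $0\to E_1\to E_0\to\E\to0$ on $S\times M$.

(2) $\pi$ is flat and $\pi_*\mo_M=\mo_B$. Over the integral curves it is a relative compactified Jacobian.

(3) The line bundles on curves in $|\beta|$ that have degree zero on every irreducible component form a smooth quasi-projective group scheme $J\to B$, with connected fibers of dimension $g$. It acts on $M$ by tensor product.
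\end{prop}

Let $C=\sum m_iC_i$ be a curve in $B$, where the $C_i$ are distinct and integral, with normalizations $\widetilde C_i$. Put $A_C=\prod\operatorname{Jac}(\widetilde C_i)$. Pullback gives a surjection $\nu:J_C\to A_C$ with connected affine kernel \cite[\S9.2]{BLR}. Let $\delta(C)$ be the dimension of this kernel.

\begin{lemma}\label{severi}
Let $B'\subset B$ be an irreducible subvariety with general member $C$. Then $\dim B'+\delta(C)\leq b$. The inequality is strict if $C$ is not integral.
\end{lemma}
\begin{proof}
After a generically finite base change, each $C_i$ moves in a family of integral curves of constant geometric genus $g_i$. At a general point, the tangent space to the image of this family in $|C_i|$ injects into the space of sections of the normal sheaf of $\widetilde C_i\to S$ modulo torsion \cite[\S3.B]{HM}. This is a line bundle of degree at most $2g_i-2-K_S\cdot C_i$. Since $-K_S\cdot C_i\geq1$, it has at most $g_i-1-K_S\cdot C_i$ independent sections. As $\delta(C)=g-\sum g_i$, we get
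\[\dim B'+\delta(C)\leq g+\sum_i(-K_S\cdot C_i-1).\]
The right side is at most $b$, with equality only if $C$ is integral.
\end{proof}

\subsection{Generators for the cohomology ring and the P=C theorem.}
Let $\int_S$ denote push-forward from $S\times M$ to $M$. Put
\[\alpha=-\frac1e\int_S\beta\cdot\ch_2(\E),\qquad c_k(\gamma)=\int_S\gamma\cdot\big(\ch(\E)\exp(\alpha)\big)_{k+1}.\]
For $\gamma\in H^{2j}(S)$ we have $c_k(\gamma)\in H^{2(k+j-1)}(M)$, and $c_0(\mathrm{pt})=\xi$. The space $C_k$ is spanned by the monomials $\prod c_{k_i}(\gamma_i)$ with $\sum k_i\leq k$.

On $\p^2$ this is the normalization of \cite{Y2}. The normalizations of \cite{KPS,Z} differ from it by a class in $H^2(S)+\bq\xi$. Such a change alters $c_k(\gamma)$ by an element of $C_{k-1}$, so it affects none of our statements.

\begin{thm}[Theorem 1.2 in \cite{Z}]\label{PC}
For all $k$ we have $P_kH^*(M)=C_kH^*(M)$.
\end{thm}

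In particular $\Gr^PH^*(M)$ is a ring, generated by the classes of the $c_k(\gamma)$.

\subsection{The canonical forms.}\label{forms}
Over a small ball $U\subset B^0$, a symplectic basis of $H_1(C,\bz)$ identifies $J|_U$ with $U\times\mathbb R^{2g}/\bz^{2g}$ as a family of real Lie groups. The resulting coordinates $t=(t_1,\dots,t_{2g})$ are called \emph{Betti coordinates}. The forms
\[\theta=\sum_{a=1}^gdt_a\wedge dt_{g+a},\qquad\mu=\frac{\theta^g}{g!}\]
are globally defined on $J^0$. The form $\theta$ is a closed semipositive $(1,1)$-form with kernel $\ker dt$, and it represents the principal polarization on each fiber; see \cite[\S2]{DGH}.

On $J^0\times_BJ^0$ let $\theta_1,\theta_2$ be the pullbacks of $\theta$ from the two factors, and put $\eta=\mathrm{add}^*\theta-\theta_1-\theta_2$. The form $\eta$ is bilinear in the two sets of differentials $dt_a$. The integral of $\exp(\mathrm{add}^*\theta)$ along the second factor is $1$. Hence the integral of $\exp(\eta+\theta_2)$ is $\exp(-\theta_1)$, that is,
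\begin{equation}\label{gauss}
\int_{J^0/B^0}\frac{\eta^{2m}}{(2m)!}\wedge\frac{\theta_2^{g-m}}{(g-m)!}=\frac{(-\theta_1)^m}{m!}\qquad(0\leq m\leq g).
\end{equation}

Let $\iota:\mc^0\to J^0$ send $(x,C)$ to $\mo_C(ex)\otimes\mo_S(-\beta)$. Represent each $\gamma\in H^{2j}(S)$ by a smooth closed real $(j,j)$-form, linearly in $\gamma$, and denote it by the same letter. Define
\[\widehat y=\frac1e(\iota\times\id)^*\eta\quad\text{on }\mc^0\times_BJ^0,\qquad \hc_k(\gamma)=\int_{\mc^0/B^0}\gamma\wedge\frac{\widehat y^{\,k}}{k!}\quad\text{on }J^0.\]
Every term of $\hc_k(\gamma)$ contains exactly $k$ factors $dt_a$, and its coefficients do not depend on $t$. So $\hc_k(\gamma)$ has weight $k$. The 2-form $\hc_2(1)$ is therefore determined by its restriction to the fibers. Expanding $\eta^2$ there gives
\begin{equation}\label{c2}\hc_2(1)=-\theta.\end{equation}

\begin{thm}\label{main}
Let $\gamma_1,\dots,\gamma_r\in H^*(S)$ and $k_1+\dots+k_r\leq2g$. Then
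\[\int_M\prod_{i=1}^rc_{k_i}(\gamma_i)=\int_{J^0}\bigwedge_{i=1}^r\hc_{k_i}(\gamma_i),\]
and the second integral converges absolutely. Both sides vanish if $\sum k_i<2g$.
\end{thm}

\begin{coro}\label{ring}
The assignment $c_k(\gamma)\mapsto\hc_k(\gamma)$ gives an isomorphism $\Gr^PH^*(M)\cong\mw/\mw^\perp$.
\end{coro}
\begin{proof}
Let $\mathbb D$ be the polynomial ring on symbols $c_k(\gamma)$, linear in $\gamma$. Let $I:\mathbb D\to\bq$ be the functional that integrates the part of Chern degree $2g$ over $M$. By Theorem \ref{PC} and (\ref{dual}), $\Gr^PH^*(M)$ is the quotient of $\mathbb D$ by the ideal $\{\tau\mid I(\tau\mathbb D)=0\}$.

A nonzero top degree form in $\mw$ has weight $2g$. So by Theorem \ref{main}, $I$ is also the composition of $\mathbb D\to\mw$ with $\int_{J^0}$. Hence $\mw/\mw^\perp$ is the quotient of $\mathbb D$ by the same ideal.
\end{proof}

\section{Intersection numbers on the relative Jacobian.}

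\subsection{Quotients of length one.}
Let $p:Z=\p(\E)\to S\times M$ parametrize the quotients $F\twoheadrightarrow\mo_x$, and let $L$ be its tautological quotient line bundle. The map $p$ factors through $\mc\times_BM$, and $J$ acts on $Z$ over $\mc$. This space is also used in \cite{Z}.

\begin{lemma}\label{hecke}
$Z$ is smooth of dimension $\dim M+1$. If $y=c_1(L)+\alpha'$ with $\alpha'\in\alpha+\bq\xi$, then
\[\frac1{k!}\int_S\gamma\cdot p_*(y^k)\in c_k(\gamma)+C_{k-1}.\]
\end{lemma}
\begin{proof}
$Z$ is the zero locus in $\p(E_0)$ of a section of $E_1^\vee\otimes\mo(1)$. Take a point $F\twoheadrightarrow\mo_x$ with kernel $F'$. The differential of the section at this point is surjective if $\Ext^1(F,F)\to\Ext^1(F,\mo_x)$ is. So it suffices to show that $\Ext^2(F,F')=\Hom(F',F\otimes K_S)^\vee$ vanishes.

Suppose that a map $F'\to F\otimes K_S$ has image $G\neq0$, and put $u=\chi\,(H\cdot c_1(G))/(H\cdot\beta)$. The kernel of the map is a proper subsheaf of $F$. Stability gives $\chi(G)\geq u-1$, with equality only if the kernel is zero. Since $G\otimes K_S^{-1}\subset F$, we also have $\chi(G)\leq u+K_S\cdot c_1(G)\leq u-1$. Thus the kernel is zero and $K_S\cdot\beta=-1$, which we have excluded.

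Write $\ch'=\ch(\E)\exp(\alpha')$. The projective bundle formula now gives
\[1+\sum_{k\geq0}p_*(y^k)v^{k+1}=\exp\Big(\sum_{k\geq0}k!\,\ch'_{k+1}v^{k+1}\Big).\]
In the coefficient of $v^{k+1}$, any product of two or more components of $\ch'$ has Chern degree at most $k-1$. The second claim follows.
\end{proof}

\subsection{A line bundle and its direct image.}
Fix $r\geq1$ and $z=(z_1,\dots,z_r)\in(e\bz)^r$, and put $|z|=\sum z_i$. Consider the $r$-fold products
\[T=\mc\times_B\dots\times_B\mc\subset S^r\times B,\qquad X=Z\times_M\dots\times_MZ.\]
Define the Abel--Jacobi map
\[\sigma_z:T^0\to J^0,\qquad(x_1,\dots,x_r,C)\mapsto\sum_i\frac{z_i}e\,\iota(x_i,C).\]
Let $\Gamma_z\subset S^r\times J$ be the closure of its graph. It has dimension $b+r$ and codimension $r+g$.

For a family of line bundles $N$ and a flat family of sheaves $F$ on curves in $|\beta|$, put
\[D(N,F)=\det R\Gamma(N\otimes F)\otimes\det R\Gamma(F)^{-1}.\]
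Scalars on $F$ act on $D(N,F)$ with weight $\deg N$, and scalars on $N$ act with weight $\chi(N\otimes F)$. Write $D_\beta(F)=D(\mo_S(\beta),F)$. For $N\in J$ consider
\begin{align*}
\mathcal P&=D(N,\E)^{e}\otimes\big(D_\beta(N)\otimes D_\beta(\mo_\mc)^{-1}\big)^{-\chi},\\
\Lambda&=L_1^{z_1}\otimes\dots\otimes L_r^{z_r}\otimes D_\beta(\E)^{-|z|/e}\otimes\mathcal P,
\end{align*}
where $L_i$ is the pullback of $L$ from the $i$-th factor of $X$. Scalars on $N$ and on $\E$ act trivially on both. So $\mathcal P$ and $\Lambda$ are well defined line bundles on $M\times_BJ$ and $X\times_BJ$, and they do not depend on the choice of $\E$. The bundle $\mathcal P$ is trivial along $N=\mo$.

Put $W=T\times_BJ\subset S^r\times J$, and let $f:X\times_BJ\to W$ be the natural proper map. The group scheme $J$ acts on $X\times_BJ$ through $X$, preserving $f$.

\begin{lemma}\label{law}
There is a line bundle $Q$ on $J\times_BW$ such that
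\[\mathrm{act}^*\Lambda\cong\mathrm{pr}^*\Lambda\otimes(\id\times f)^*Q\quad\text{on }J\times_B(X\times_BJ).\]
For each $(x,C)\in T$, the set of $N\in J_C$ for which $Q|_{J_C\times\{(x,N)\}}$ has finite order has countable image in $A_C$.
\end{lemma}

The proof is in Appendix \ref{appA}.

The scheme $X$ may have components of excess dimension. We therefore use the coherent sheaves
\[\mt_i=\mathcal H^{-i}\big(\mo_Z\otimes^{\mathbf L}_{\mo_M}\dots\otimes^{\mathbf L}_{\mo_M}\mo_Z\big)\]
on $X$. Only finitely many are nonzero, since $M$ is smooth. Their formation commutes with flat base change on $M$, so $\mathrm{act}^*\mt_i\cong\mathrm{pr}^*\mt_i$. Define a class in the Grothendieck group of the smooth variety $S^r\times J$ by
\[\mk_z=\sum_{i,q}(-1)^{i+q}\big[R^qf_*(\mt_i\otimes\Lambda)\big].\]
Multiplication $[-e]$ on $J$ is \'etale. We use the same symbol for the induced map on $S^r\times J$.

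\begin{prop}\label{support}
We have $\ch_i(\mk_z)=0$ for $i<r+g$, and
\[\ch_{r+g}(\mk_z)=(-1)^g[-e]^*[\Gamma_z].\]
\end{prop}
\begin{proof}
Let $\mathcal R=R^qf_*(\mt_i\otimes\Lambda)$. We first show that the part of its support over the singular curves has dimension less than $b+r$.

By Lemma \ref{law} and flat base change, the pullback of $\mathcal R$ to $J\times_BW$ is isomorphic to its tensor product with $Q$. Let $w=(x,N)$ be a point of the support lying over $C$. Restricting to $J_C\times\{w\}$ gives
\[\mathcal R(w)\otimes\mo_{J_C}\cong\mathcal R(w)\otimes Q|_{J_C\times\{w\}},\]
where $\mathcal R(w)\neq0$ is the fiber at $w$. Taking determinants shows that $Q|_{J_C\times\{w\}}$ has finite order. So for fixed $x\in C^r$ the image of the support in $A_C$ is countable. It is also constructible, hence finite. Therefore
\begin{equation}\label{fiberbound}\dim\{N\in J_C\mid(x,N)\in\operatorname{supp}\mathcal R\}\leq\delta(C).\end{equation}
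By Lemma \ref{severi}, the part of the support over the non-integral curves has dimension less than $b+r$.

Now let $T'\subset T$ be the open set where $C$ is integral and all $x_i$ are smooth points of $C$. The map $\sigma_z$ extends to $T'$. Over $T'$ we have $X=T'\times_BM$, the map $f$ is flat, and $\mt_i=0$ for $i>0$. On $M_C$ the line bundle $D(N,\E)$ is additive in $N$, and $D(\mo_C(x_i),\E)\cong L_i$. So on the fiber of $f$ over $(x,N)$, the bundle $\Lambda$ is the Poincar\'e line bundle attached to $eN+\sigma_z(x)\in J_C$.

Arinkin \cite[Theorem 1.2]{Ar} proved the following for an integral curve with planar singularities: the Poincar\'e line bundle attached to a nonzero point of $J_C$ has no cohomology on the compactified Jacobian. Hence over $T'$ the support lies in $\{eN+\sigma_z(x)=0\}$, which is quasi-finite over $T'$.

If $C$ is integral and singular, then $\delta(C)\geq1$ and $\dim(C^r\setminus T')=r-1$. With (\ref{fiberbound}), the support over $C$ has dimension at most $r-1+\delta(C)$. By Lemma \ref{severi} again, the part of the support over these curves has dimension less than $b+r$.

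Finally we work over $B^0$. \'Etale locally $M\cong J$. Up to a line bundle from $W$, the bundle $\Lambda$ is then the pullback of the Poincar\'e bundle under the smooth map $(x,N)\mapsto eN+\sigma_z(x)$. The derived direct image of the Poincar\'e bundle of an abelian scheme is a line bundle on the zero section, placed in degree $g$; see \cite[\S13]{Mu} and \cite{Ar}. So the cycle of $\mk_z$ over $B^0$ is $(-1)^g$ times the preimage under $[-e]$ of the graph of $\sigma_z$.

Thus $\mk_z$ is supported in codimension at least $r+g$, and its cycle in that codimension is $(-1)^g[-e]^*[\Gamma_z]$. The proposition follows by Riemann--Roch.
\end{proof}

\subsection{To relate $M$ to the cycles $\Gamma_z$.}
Fix classes $\gamma_i\in H^{2j_i}(S)$ for $1\leq i\leq r$. Put
\[k=b+g-\sum_i(j_i-1),\qquad\Omega=\gamma_1\boxtimes\dots\boxtimes\gamma_r\quad\text{on }S^r.\]
The monomial $\prod c_{k_i}(\gamma_i)$ has top degree exactly when $\sum k_i=k$. Collect these integrals in the polynomial
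\[\Phi(z)=\sum_{k_1+\dots+k_r=k}z_1^{k_1}\cdots z_r^{k_r}\int_M\prod_ic_{k_i}(\gamma_i).\]
Let $o:S^r\times B\to S^r\times J$ be the zero section.

\begin{prop}\label{lead}
If $k<2g$, then $\Phi=0$. If $k=2g$, then for all $z\in(e\bz)^r$,
\[\Phi(z)=(-1)^g\lim_{n\to\infty}n^{-2g}\int_{S^r\times B}o^*[\Gamma_{nz}]\cdot\Omega.\]
\end{prop}
\begin{proof}
By the K\"unneth formula and base change, $o^*\mk_z$ is the direct image under $S^r\times M\to S^r\times B$ of
\[\bigotimes_{i=1}^rRp_*\big(L^{z_i}\otimes D_\beta(\E)^{-z_i/e}\big),\]
where the $i$-th factor uses the $i$-th copy of $S$. By Grothendieck--Riemann--Roch we have $-\frac1ec_1(D_\beta(\E))\in\alpha+\bq\xi$. Put $y=c_1(L)-\frac1ec_1(D_\beta(\E))$. The same theorem gives
\begin{align*}
E(z)&:=\int_{S^r\times B}o^*\ch(\mk_z)\cdot\Omega\\
&=\int_M\td(T_\pi)\prod_{i=1}^r\int_S\gamma_i\cdot p_*\big(\exp(z_iy)\td(T_p)\big),
\end{align*}
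where $T_\pi$ and $T_p$ are the virtual relative tangent bundles.

The second line shows that $E(z)$ is a polynomial of degree at most $k$. Its part of degree $k$ is obtained by replacing the Todd classes by $1$. By Lemma \ref{hecke} this part is $\Phi(z)$, provided that $\int_M$ vanishes on $C_{k-1}$. In the first line only $\ch_{r+k-g}(\mk_z)$ contributes.

We now use induction on $k$, for all $r$ and all $\gamma_i$ at once, starting from $C_{-1}=0$. If $k<2g$, then $E=0$ by Proposition \ref{support}. So $\Phi=0$, and $\int_M$ vanishes on $C_k$. If $k=2g$, then Proposition \ref{support} and $[-e]\circ o=o$ give
\[E(z)=(-1)^g\int_{S^r\times B}o^*[\Gamma_z]\cdot\Omega.\]
Since $\Phi(z)=\lim n^{-2g}E(nz)$, we are done.
\end{proof}

\section{Proof of the main theorem.}

We keep the notation of \S3, with $k=2g$. Then $\Omega$ is a form of type $(l,l)$, where $l=\dim T-g$. Fix $z\in(e\bz)^r$ and write $\sigma=\sigma_z$, so that $\sigma_{nz}=n\sigma$. Let $\kappa$ be the Fubini--Study form of a projective embedding of $S^r$.

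\subsection{The limit on compact sets.}

\begin{lemma}\label{equi}
Let $\Psi$ be a smooth $2g$-form on $J^0$ whose integral over every fiber is $c$. Let $\Omega'$ be a smooth compactly supported $2l$-form on $T^0$. Then
\[\lim_{n\to\infty}n^{-2g}\int_{T^0}(n\sigma)^*\Psi\wedge\Omega'=c\int_{T^0}\sigma^*\mu\wedge\Omega'.\]
\end{lemma}
\begin{proof}
By a partition of unity we may work in Betti coordinates. Write $\Psi=\psi(C,t)\mu+\Psi'$, where each term of $\Psi'$ has fewer than $2g$ factors $dt_a$. Put $\tau=t\circ\sigma$. Uniformly on the support of $\Omega'$ we have
\[n^{-2g}(n\sigma)^*\Psi=\psi(C,n\tau)\,\sigma^*\mu+O(1/n).\]
Expand $\psi$ in its uniformly convergent Fourier series in $t$. The constant term is $c$. The form $\sigma^*\mu$ vanishes wherever $\tau$ is not a submersion. So for any continuous function $h$, the push-forward under $\tau$ of the measure $h\,\sigma^*\mu\wedge\Omega'$ is absolutely continuous. By the Riemann--Lebesgue lemma, the contribution of each nonconstant Fourier mode tends to zero.
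\end{proof}

\subsection{The boundary.}
The next lemma shows that no mass escapes to the singular curves. Its proof is in Appendix \ref{appB}.

\begin{lemma}\label{mass}
There is a K\"ahler form $\omega$ on $J$ with the following property. Let $c_\omega$ be the integral of $\omega^g$ over a fiber of $J^0$. Then
\[\limsup_{n\to\infty}n^{-2g}\int_{T^0}(n\sigma)^*\omega^g\wedge\kappa^l\leq c_\omega\int_{T^0}\sigma^*\mu\wedge\kappa^l<\infty.\]
\end{lemma}

\begin{proof}[Proof of Theorem \ref{main}]
If $\sum k_i<2g$, the left side vanishes by Proposition \ref{lead}. The right side vanishes because the form has too few factors $dt_a$. So let $\sum k_i=2g$.

The zero section is a compact submanifold of $J$. Let $\Psi$ be a closed compactly supported real $2g$-form on $J$ which is Poincar\'e dual to it. Its integral over each fiber of $J^0$ is $1$, and
\[\int_{S^r\times B}o^*[\Gamma_{nz}]\cdot\Omega=\int_{\Gamma_{nz}}\Psi\wedge\Omega=\int_{T^0}(n\sigma)^*\Psi\wedge\Omega.\]
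Only the $(g,g)$-part of $\Psi$ contributes. For a large constant $a$, the forms $a\omega^g\pm\Psi^{g,g}$ and $a\kappa^l\pm\Omega$ are strongly positive. Hence, for all $n$,
\[|(n\sigma)^*\Psi\wedge\Omega|\leq a^2(n\sigma)^*\omega^g\wedge\kapp^l\]
as measures on $T^0$. Similarly $|\sigma^*\mu\wedge\Omega|\leq a\,\sigma^*\mu\wedge\kappa^l$, so $\sigma^*\mu\wedge\Omega$ is integrable.

Let $\rho:T^0\to[0,1]$ be smooth with compact support. Apply Lemma \ref{equi} to $\omega^g$ and $\rho\kappa^l$, and subtract the result from Lemma \ref{mass}. We get
\[\limsup_{n\to\infty}n^{-2g}\int_{T^0}(1-\rho)\,|(n\sigma)^*\Psi\wedge\Omega|\leq a^2c_\omega\int_{T^0}(1-\rho)\,\sigma^*\mu\wedge\kappa^l.\]
The right side tends to zero as $\rho$ increases to $1$. Now apply Lemma \ref{equi} to $\Psi$ and $\rho\Omega$. Together with Proposition \ref{lead} this gives
\begin{equation}\label{betti}\Phi(z)=(-1)^g\int_{T^0}\sigma_z^*\mu\wedge\Omega\qquad\text{for all }z\in(e\bz)^r.\end{equation}

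On $T^0\times_BJ^0$ let $\widehat y_i$ be the pullback of $\widehat y$ by the $i$-th point. By bilinearity, $(\sigma_z\times\id)^*\eta=\sum z_i\widehat y_i$. The $2g$-th power of this form contains all the differentials $dt_a$ of the factor $J^0$, with coefficients independent of $t$. So (\ref{gauss}) with $m=g$ gives the pointwise identity
\[\frac1{(2g)!}\Big(\sum_iz_i\widehat y_i\Big)^{2g}\wedge\Omega=(-1)^g\,\sigma_z^*\mu\wedge\Omega\wedge\mu.\]
The right side is absolutely integrable, with integral $\Phi(z)$ by (\ref{betti}). The left side is a polynomial in $z$, and each of its coefficients is a finite linear combination of its values on $(e\bz)^r$. Therefore each form $\bigwedge_i\big(\gamma_i\wedge\widehat y_i^{\,k_i}/k_i!\big)$ is absolutely integrable, with integral $\int_M\prod c_{k_i}(\gamma_i)$. Integrating first along $T^0\to B^0$ proves the theorem.
\end{proof}

\subsection{The computation for $c_k(j)$.}
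Now let $S=\p^2$ and $\beta=dH$ with $d\geq3$, so that $2g=(d-1)(d-2)$. We represent $H^j$ by $\kappa^j$, where $\kappa$ is the Fubini--Study form of $\p^2$.

We use the following theorem of Andr\'e--Corvaja--Zannier and Gao \cite{ACZ}. Consider a principally polarized abelian scheme of relative dimension $g$. Suppose that its only endomorphisms over any finite covering of the base are the integers, and that the image of the base in the moduli space $\mathcal A_g$ has dimension at least $g$. Then the Betti coordinates of any non-torsion section define a submersion at a general point of the base.

\begin{lemma}\label{rank}
The form $\iota^*\theta$ has complex rank $g$ at a general point of $\mc^0$.
\end{lemma}
\begin{proof}
View $\iota$ as a section of the pullback of $J^0$ to $\mc^0$. It is not torsion, because it is nonconstant on each curve. The monodromy group of the family of smooth plane curves is Zariski dense in $\mathrm{Sp}_{2g}$ \cite{Be}, which gives the condition on endomorphisms. The image in $\mathcal A_g$ has dimension $b-8=g+3d-9\geq g$. This is clear for $d=3$. For $d\geq4$ it follows from the Torelli theorem and the uniqueness of the plane model. So $t\circ\iota$ has real rank $2g$ at a general point, and $\ker\iota^*\theta=\ker d(t\circ\iota)$.
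\end{proof}

\begin{thm}\label{exact}
Let $1\leq m\leq g$, let $j\in\{0,1,2\}$, and put $s=b+1-m-j$. Then
\[(-1)^g\int_{M(d,\chi)}c_{2m}(j)\,c_2(0)^{g-m}\,\xi^s>0.\]
Hence $c_{2m}(j)c_2(0)^u\xi^v$ has perversity exactly $2m+2u$ for all $0\leq u\leq g-m$ and $0\leq v\leq s$.
\end{thm}
\begin{proof}
The form $\widehat\xi=\hc_0(\mathrm{pt})=\int_{\mc^0/B^0}\kappa^2$ is a positive $(1,1)$-form on $B^0$. Indeed its value on a tangent vector, viewed as a section of the normal bundle of $C$, is a positive multiple of the squared $L^2$-norm of that section. By Theorem \ref{main}, (\ref{c2}) and (\ref{gauss}), the number in the statement equals
\begin{equation}\label{pos}\frac{(g-m)!}{m!\,e^{2m}}\int_{\mc^0}(\iota^*\theta)^m\wedge\kappa^j\wedge\widehat\xi^{\,s}.\end{equation}
The three forms are semipositive, so it suffices to show that the integrand is positive at one point.

Take a point $(x,C)$ as in Lemma \ref{rank}. Let $V_1,V_2,V_3$ be the spaces of $(1,0)$-covectors that vanish on the kernels of $\iota^*\theta,\kappa,\widehat\xi$ respectively. Then $\dim V_1=g$ and $\dim V_2=2$, and $V_3$ is the hyperplane annihilating $T_xC$.

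The Betti coordinates of $\iota$ are locally constant on $\mathrm{PGL}_3$-orbits, and each orbit submerses onto $\p^2$. So $V_1\cap V_2=0$. The map $\iota|_C$ is an immersion, so $V_1\not\subset V_3$. Hence there is a basis of the cotangent space with $m$ elements in $V_1$, $j$ in $V_2$ and $s$ in $V_3$. Each of the three forms dominates a positive multiple of $\sqrt{-1}\,\zeta\wedge\bar\zeta$ for every $\zeta$ in the corresponding space. So the integrand in (\ref{pos}) is positive at $(x,C)$.

By Theorem \ref{PC}, the class $c_{2m}(j)c_2(0)^u\xi^v$ lies in $P_{2m+2u}$. It pairs nontrivially with $c_2(0)^{g-m-u}\xi^{s-v}\in P_{2g-2m-2u}$. So it does not lie in $P_{2m+2u-1}$.
\end{proof}

Since $P_{2g}=H^*(M)$, no class has perversity greater than $2g$. Theorem \ref{intro3} follows by taking $u=v=0$.

\begin{rem}
For $d=3$ both sides of Theorem \ref{main} can be checked by hand. The space $M(3,-1)$ is the universal cubic in $\p^2\times\p^9$. If $h$ is the hyperplane class of the first factor, then $c_2(2)=\frac16\xi^3+\frac16\xi^2h-\frac{17}{18}\xi h^2$. So $\int c_2(2)\xi^7=-\frac49$. On a general pencil of cubics with base point $x$, the section $3x-H$ has norm $8$ in the Mordell--Weil lattice. So $\theta$ has integral $4$ on it, and the integral of forms is also $-4/3^2$.
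\end{rem}

\appendix
\section{The proof of Lemma \ref{law}.}\label{appA}
We compute on the Picard stack, which is a $\mathbb G_m$-gerbe over $J$. For families of line bundles $N,N'$ put
\[\epsilon(N,N';F)=D(N,N'\otimes F)\otimes D(N,F)^{-1}.\]
Suppose that $N$ and $N'$ are parametrized by a scheme $U$ smooth over $B$. We claim that the line bundle $\epsilon(N,N';\E)$ on $U\times_BM$ is the pullback of its direct image on $U$. Since $\pi_*\mo_M=\mo_B$, it is enough to show that it is trivial locally on $U$.

For $n\gg0$, choose locally on $U$ divisors $\Delta_1\in|N(nH)|$ and $\Delta_2\in|\mo(nH)|$ on the family of curves, containing no component of any fiber. They are finite over $U$. Put $G=N(nH)\otimes\E$. The sheaves in $M$ are pure, so we have exact sequences of flat families
\[0\to\E\to G\to G|_{\Delta_1}\to0,\qquad0\to N\otimes\E\to G\to G|_{\Delta_2}\to0.\]
Hence
\[D(N,\E)\cong\det\Gamma(G|_{\Delta_1})\otimes\det\Gamma(G|_{\Delta_2})^{-1}.\]
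The same formula with $N'\otimes G$ in place of $G$ computes $D(N,N'\otimes\E)$. After shrinking $U$, the bundle $N'$ is trivial on $\Delta_1$ and on $\Delta_2$. This proves the claim. Denote the direct image by $\epsilon(N,N')$. Its formation commutes with smooth base change, so it is defined on the Picard stack.

The action of $N'$ replaces $\E$ by $N'\otimes\E$ and $L_i$ by $L_i\otimes N'|_{x_i}$. So the first assertion of the lemma holds with
\[Q=\bigotimes_i(N'|_{x_i})^{z_i}\otimes\epsilon(\mo_S(\beta),N')^{-|z|/e}\otimes\epsilon(N,N')^e.\]
Scalars on $N$ and $N'$ act trivially on $Q$, so it descends to $J\times_BW$.

Now fix $C=\sum m_iC_i$ and $x\in C^r$, and write $Q_N=Q|_{J_C\times\{(x,N)\}}$. For any $F\in M_C$ we have
\[Q_N\cong Q_{\mo}\otimes\epsilon(N,-;F)^e.\]
The class of $\epsilon(N,-;F)$ in $\Pic(J_C)$ makes sense for every coherent sheaf $F$ on $C$. It is additive in exact sequences and trivial for sheaves of finite length. Modulo such sheaves, a sheaf $F\in M_C$ has class $\sum m_i[\mo_{\widetilde C_i}]$ in the Grothendieck group of $C$. For $F=\mo_{\widetilde C_i}$, the bundle $\epsilon$ is the pullback of the Poincar\'e bundle of $\operatorname{Jac}(\widetilde C_i)$. Therefore
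\[Q_N\cong Q_\mo\otimes\nu^*\phi(\nu N),\]
where $\phi:A_C\to\Pic^0(A_C)$ is the isogeny given on the $i$-th factor by $\pm em_i$ times the principal polarization.

The map $\nu$ is a torsor under a connected affine group. So the kernel of $\nu^*:\Pic(A_C)\to\Pic(J_C)$ is a quotient of the character group of that group, and is countable. If $Q_N$ and $Q_{N_0}$ both have finite order, then a nonzero multiple of $\phi(\nu N-\nu N_0)$ lies in this kernel. This leaves countably many possibilities for $\nu N$. \qed

\section{The proof of Lemma \ref{mass}.}\label{appB}
Removing a hypersurface from $B^0$ changes none of the integrals. So we may assume that $\mo_B(1)$ is trivial on $B^0$, and that $B^0$ is closed in an affine space with coordinates $w$. The function
\[\lambda=1+\log(1+|w|^2)\]
is then a smooth plurisubharmonic exhaustion function on $B^0$, on $J^0$ and on $T^0$.

\subsection{The canonical potential.}
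Choose a very ample line bundle $\mathcal A$ on $J$ with $[-1]^*\mathcal A\cong\mathcal A$, and sections $s_i$ defining an immersion into projective space. Let $\omega=dd^c\log\sum|s_i|^2$.

Over $B^0$ the bundle $\mathcal A$ is trivial along the zero section. So $[2]^*\mathcal A\cong\mathcal A^4$ on $J^0$, by the theorem of the cube. Using this isomorphism put
\[u=\log\frac{\sum|[2]^*s_i|^2}{(\sum|s_i|^2)^4},\qquad\text{so that}\qquad[2]^*\omega=4\omega+dd^cu.\]
The function $\exp|u|$ is continuous and semialgebraic, and $J^0\to B^0$ is proper. Its maximum over $\{|w|\leq R\}$ is thus a finite semialgebraic function of $R$, and so grows at most polynomially. Hence $|u|\leq a\lambda$ for some constant $a>0$. The series
\[\varphi=\sum_{i\geq0}4^{-i-1}\,u\circ[2^i]\]
converges locally uniformly, and $|\varphi|\leq a\lambda$. As currents,
\[\widehat\omega:=\omega+dd^c\varphi=\lim_{i\to\infty}4^{-i}[2^i]^*\omega.\]

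In Betti coordinates this limit keeps only the terms $dt_a\wedge dt_{a'}$ of $\omega$, and replaces their coefficients by the averages over the fibers. These averages are periods of $c_1(\mathcal A)$, so they are constant. It follows that $\widehat\omega$ is a smooth closed semipositive form, with
\[[n]^*\widehat\omega=n^2\widehat\omega,\qquad\widehat\omega^g=c_\omega\mu.\]
The function $\varphi$ is smooth by elliptic regularity.

\subsection{A comparison of masses.}
Let $\alpha_1,\alpha_2$ be smooth closed semipositive $(1,1)$-forms on $T^0$. Suppose that $\alpha_1=\alpha_2+dd^c\psi$, where $|\psi|\leq\varepsilon\lambda$ for some $\varepsilon>0$. We claim that
\begin{equation}\label{compare}
\int_{T^0}\alpha_1^g\wedge\kappa^l\leq\int_{T^0}(\alpha_2+2\varepsilon\,dd^c\lambda)^g\wedge\kappa^l.
\end{equation}

For $c>0$ let $\psi_c$ be a regularized maximum of $\psi+c$ and $2\varepsilon\lambda$. Then $\alpha_2+dd^c\psi_c$ is semipositive. Outside a compact set $\psi_c=2\varepsilon\lambda$. So by Stokes' theorem, the integral of $(\alpha_2+dd^c\psi_c)^g\wedge\kappa^l$ equals the right side of (\ref{compare}). On any given compact set we have $\alpha_2+dd^c\psi_c=\alpha_1$ for large $c$. This proves (\ref{compare}).

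\subsection{The proof.}
First apply (\ref{compare}) with
\[\alpha_1=\sigma^*\widehat\omega+dd^c\lambda,\qquad\alpha_2=\sigma^*\omega+dd^c\lambda,\qquad\psi=\varphi\circ\sigma.\]
The forms $\sigma^*\omega$, $dd^c\lambda$ and $\kappa$ are pullbacks of Fubini--Study forms under morphisms. They extend smoothly to a suitable smooth compactification of $T^0$, so the right side of (\ref{compare}) is finite. Hence
\begin{equation}\label{finite}\int_{T^0}(\sigma^*\widehat\omega+dd^c\lambda)^g\wedge\kappa^l<\infty.\end{equation}

Next apply (\ref{compare}) with
\[\alpha_1=n^{-2}(n\sigma)^*\omega,\qquad\alpha_2=\sigma^*\widehat\omega,\qquad\psi=-n^{-2}\varphi\circ(n\sigma).\]
Since $\lambda$ comes from $B^0$, we can take $\varepsilon=a/n^2$. This gives
\[n^{-2g}\int_{T^0}(n\sigma)^*\omega^g\wedge\kappa^l\leq\int_{T^0}\Big(\sigma^*\widehat\omega+\frac{2a}{n^2}dd^c\lambda\Big)^g\wedge\kappa^l.\]
By (\ref{finite}), the right side tends to the finite number
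\[\int_{T^0}\sigma^*\widehat\omega^g\wedge\kappa^l=c_\omega\int_{T^0}\sigma^*\mu\wedge\kappa^l.\]
This proves the lemma. \qed

\end{document}
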